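# Sharp bounds for simulated tempering on mixtures, and a nearly linear sampler for Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Balasubramanian and Zhou showed that simulated tempering samples a mixture of Gaussians with a shared covariance from density evaluations. Their cost is exponential in the dimension $d$ and polynomial in the inverse of the smallest weight. Zhou reduced the dependence on $d$ to $d^2$. We give an algorithm whose number of evaluations is nearly linear in $d$, which is optimal, and does not depend on the weights. With gradients, the query count is polylogarithmic in $d$.

We also determine the worst-case relaxation time of random-walk simulated tempering. It is $\Theta(K\kappa d^2\log^2D)$ for $K$ components, condition number $\kappa$ and large separation $D$. Finally, we show that Metropolis-adjusted Langevin steps reduce $d^2$ to $d^{3/2}$, up to logarithms, which answers a question of Zhou. The tempering results cover mixtures of translates of any smooth, strongly log-concave density.

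## 1. Introduction

### 1.1 The problem

Let $f\in C^2(\mathbb R^d)$ satisfy $\min f=f(0)=0$ and $\kappa^{-1}I\preceq\nabla^2f\preceq I$. The upper bound is a choice of scale. Let $w_1,\dots,w_K>0$ sum to one, and let $|\mu_j|\le D$, where $D\ge2$. The target is
$$
\pi\propto G=e^{-U}=\sum_{j=1}^Kg_j,\qquad g_j(x)=w_je^{-f(x-\mu_j)} .
$$
The *Gaussian case* is $f(x)=\frac12x^\top Ax$ with $A=\Sigma^{-1}$. This is the problem of [6]: we may evaluate $U$, but the means and weights are unknown. We do not assume that $\Sigma$ is known.

Throughout, $C,c>0$ are absolute constants and $\varepsilon\in(0,\frac12)$ is the accuracy in total variation (TV). We put
$$\Lambda=\log(dK\kappa D/\varepsilon).$$
An initial law is *$M$-warm* if its density with respect to the stationary law is at most $M$. For a reversible chain, $\mathcal E(\varphi)=\frac12\mathbb E(\varphi(X_0)-\varphi(X_1))^2$ in stationarity. The relaxation time is $t_{\rm rel}=\sup_\varphi \operatorname{Var}(\varphi)/\mathcal E(\varphi)$.

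### 1.2 Previous results

- Ge, Lee and Risteski [7] used tempered Langevin dynamics to sample in time $\operatorname{poly}(d,D,\kappa,1/w_{\min},1/\varepsilon)$.
- Garg, Balasubramanian and Zhou [6] used tempering with random-walk Metropolis (RWM) in the Gaussian case. Their cost is $\operatorname{poly}(1/w_{\min},D,\kappa)\log^3(1/\varepsilon)$ for fixed $d$, and exponential in $d$. Both [6] and [7] first estimate partition functions.
- The best result I know is due to Zhou [13]. For general $f$, it gives mixing time $O(d^2\log^2D\log\varepsilon^{-1})$ with RWM when all other parameters are fixed. The proof loses a factor $w_{\min}^{-2}$ and uses order $\kappa\sqrt d\log D$ temperatures. That paper also gives a polynomial bound for the Metropolis-adjusted Langevin algorithm (MALA), and leaves open whether MALA can be faster than RWM within simulated tempering.

More recent work treats untempered chains on mixtures, with exponential dependence on the separation [9]. Other recent work treats tempering for low-temperature Gibbs measures [14] and for examples such as two-component Gaussian mixtures [15].

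### 1.3 New results

**Theorem 1 (nearly linear sampling).** Consider the Gaussian case and put $k=\min\{K,d\}$. There is an algorithm that is given only $d,K,\kappa,D,\varepsilon$ and returns a sample within TV distance $\varepsilon$ of $\pi$. It uses either

1. $O(dk\sqrt\kappa\,\Lambda+Kk^2\Lambda^4)$ values of $U$, or
2. $O(k\sqrt\kappa\,\Lambda)$ gradients and $O(Kk^2\Lambda^4)$ values of $U$.

It suffices that answers have additive error at most $e^{-C\Lambda}$ at points of norm at most $e^{C\Lambda}$. The number of arithmetic operations is polynomial in $d,K,\kappa,\Lambda$.

Conversely, if $D\ge6\sqrt d$ and $\varepsilon\le1/5$, every algorithm that uses only values needs more than $d/4$ of them, already for $K=1$ and $\Sigma=I$.

The remaining results concern simulated tempering itself. For $0<\beta\le1$ define
$$
Z_\beta=\int G^\beta,\quad N_\beta=\int e^{-\beta f},\quad z_\beta=\frac{Z_\beta}{N_\beta},\quad \pi_\beta=\frac{G^\beta}{Z_\beta},\quad p_{\beta j}(x)=\frac{e^{-\beta f(x-\mu_j)}}{N_\beta}.
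$$
We use the ladder
$$
T=\lceil2\sqrt d\log(2D)\rceil,\qquad \beta_i=e^{-(T-i)/\sqrt d}\quad(0\le i\le T). \tag{1}
$$
We write $\pi_i,p_{ij},z_i$ for the objects at $\beta=\beta_i$.

The tempering chain has stationary density $\Pi(i,x)=r_i\pi_i(x)$. It holds with probability $\frac12$ and makes a local $\pi_i$-reversible move with probability $\frac14$. It proposes each of the levels $i\pm1$ with probability $\frac18$, and accepts by the Metropolis rule.

We consider two choices of level weights.

- **Flat:** $r_i=1/(T+1)$. This is the choice that [6, 7] approximate.
- **Explicit:** $\Pi(i,x)$ is proportional to $G(x)^{\beta_i}/N_{\beta_i}$, multiplied by $KT$ when $i=T$. In the Gaussian case $N_\beta\propto\beta^{-d/2}$, so nothing has to be estimated.

Put $\Gamma=K$ for explicit weights, and also for flat weights in the Gaussian case. For flat weights and general $f$, put $\Gamma=\min\{K^2,1/w_{\min}\}$. In every case $K\le\Gamma\le1/w_{\min}$. The upper bounds below remain valid if each $r_i$ is changed by a factor between two absolute constants.

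**Theorem 2 (RWM).** With local proposal $N(x,(d\beta_i)^{-1}I)$,
$$t_{\rm rel}\le C\,\Gamma\kappa d^2\log^2D .$$

**Theorem 3 (matching lower bound).** Let $d\ge6$, $K\ge2$, $\kappa\ge1$ and $D\ge(K\kappa d^2)^{12}$. There is a Gaussian target with the following property. Take any ladder in $(0,1]$, any level weights, and any RWM proposals $N(x,\eta_iI)$. Let $\rho>0$ be the total weight of the levels with $\beta_i\ge D^{-1/6}$. Then
$$t_{\rm rel}\ge n_*:=c\rho\,K\kappa d^2\log^2D .$$
Moreover, from some $(36/\rho)$-warm start, the TV distance to $\Pi$ is at least $\rho/72$ at all times up to $n_*$.

For ladder (1), both weight choices have $\rho\ge c$. So in this range Theorem 2 with $\Gamma=K$ is sharp in $K,\kappa,d$ and $D$ simultaneously.

**Theorem 4 (MALA).** Let $\ell=C(\Lambda+\log M)$ and $h=c/(\sqrt{d\ell}+\sqrt\kappa\,\ell^2)$. Use the local proposal $N(x-h\nabla U(x),\,2h\beta_i^{-1}I)$. From any $M$-warm start, the chain is within TV distance $\varepsilon$ of $\Pi$ after
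$$C\,\Gamma\kappa\,d\sqrt{d+\kappa}\;\ell^3\log^2D$$
steps.

Theorems 3 and 4 together answer Zhou's question affirmatively. For non-Gaussian $f$, implementing the level weights requires $N_{\beta_i}$ or $Z_{\beta_i}$ up to constant factors. I do not claim that the dependence on $K$ and $\kappa$ in Theorem 1 is optimal.

### 1.4 Method and credit

The proofs in [6, 7, 13] compare $\pi_\beta$ with $\sum_jw_jp_{\beta j}$, which costs powers of $w_{\min}$. Light components cannot simply be discarded, because they become heavy at high temperature. We instead split $\pi_\beta$ exactly and bound the mass that must pass through each level.

The decomposition builds on the persistence idea of [11], the soft decomposition of [7], and the overlap argument of [6]. Error terms in Poincaré inequalities are used as in [2, 9]. The comparison of MALA with the reversible diffusion is inspired by [5]. Theorem 1 combines Theorem 2 with gradient-based dimension reduction, in the spirit of [12], and with polynomial methods for sampling a single Gaussian, as in [4].

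## 2. A decomposition theorem

In this section $\pi_0,\dots,\pi_T$ are arbitrary probability densities, and $T\ge0$. Let $\mathcal E_i$ be the Dirichlet form of the local kernel at level $i$. With $\varphi_i=\varphi(i,\cdot)$, the tempering chain has
$$
\mathcal E(\varphi)=\frac14\sum_ir_i\mathcal E_i(\varphi_i)+\frac J8,\qquad 
J=\sum_{i=1}^T\int(\varphi_i-\varphi_{i-1})^2\min\{r_i\pi_i,r_{i-1}\pi_{i-1}\}.
$$
Suppose $\pi_i=\sum_jq_{ij}$ with $q_{ij}\ge0$. Put
$$m_{ij}=\int q_{ij},\qquad F_{ij}=\sum_{l\ge i}r_lm_{lj}.$$
Thus $F_{ij}$ is the mass with label $j$ at level $i$ or colder. Write $\operatorname{osc}\varphi=\sup\varphi-\inf\varphi$.

**Theorem 5.** Suppose there are probability densities $p_{ij}$ and numbers $a_{ij}\ge0$, $\alpha,\gamma,\tau\ge1$ and $s\ge0$ such that:

- **(a)** $q_{ij}\le a_{ij}p_{ij}$ and $\sum_ja_{ij}p_{ij}\le\alpha\pi_i$.
- **(b)** $\sum_jF_{ij}p_{ij}\le\gamma r_i\pi_i$.
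- **(c)** $\int\min\{p_{ij},p_{i-1,j}\}\ge\frac12$ and $\int\min\{p_{0j},p_{0k}\}\ge\frac12$.
- **(d)** Whenever $c_j\ge0$ and $\sum_jc_jp_{ij}\le\pi_i$, every bounded $\psi$ satisfies
$$\sum_jc_j\operatorname{Var}_{p_{ij}}\psi\le\tau\mathcal E_i(\psi)+s(\operatorname{osc}\psi)^2 .$$

Then every bounded $\varphi$ satisfies
$$
\operatorname{Var}_\Pi\varphi\le\big(3\alpha+36(T+1)\gamma\big)\big(4\tau\mathcal E(\varphi)+s(\operatorname{osc}\varphi)^2\big).
$$

*Proof.* Let $\bar\varphi_{ij}$ and $v_{ij}$ be the mean and variance of $\varphi_i$ under $p_{ij}$. Put $L=\tau\sum_ir_i\mathcal E_i(\varphi_i)+s(\operatorname{osc}\varphi)^2$. Apply (d) with $c_j=a_{ij}/\alpha$ and with $c_j=F_{ij}/(\gamma r_i)$. This gives
$$
\sum_{i,j}r_ia_{ij}v_{ij}\le\alpha L,\qquad\sum_{i,j}F_{ij}v_{ij}\le\gamma L. \tag{2}
$$
Note that $\sum_jF_{0j}=1$, and put $\bar\varphi=\sum_jF_{0j}\bar\varphi_{0j}$. Then
$$\operatorname{Var}_\Pi\varphi\le\sum_{i,j}r_i\int(\varphi_i-\bar\varphi)^2q_{ij}\le3(S_1+S_2+S_3),$$
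where
$$
S_1=\sum_{i,j}r_i\!\int(\varphi_i-\bar\varphi_{ij})^2q_{ij},\quad 
S_2=\sum_{i,j}r_im_{ij}(\bar\varphi_{ij}-\bar\varphi_{0j})^2,\quad 
S_3=\sum_jF_{0j}(\bar\varphi_{0j}-\bar\varphi)^2 .
$$
By (a) and (2), $S_1\le\alpha L$.

Telescoping and Cauchy–Schwarz give $S_2\le T\sum_{i\ge1}\sum_jF_{ij}(\bar\varphi_{ij}-\bar\varphi_{i-1,j})^2$. Insert $\varphi_i(x)$ and $\varphi_{i-1}(x)$ between the two means, and integrate against $\min\{p_{ij},p_{i-1,j}\}$. By (c),
$$
(\bar\varphi_{ij}-\bar\varphi_{i-1,j})^2\le6\Big(v_{ij}+v_{i-1,j}+\int(\varphi_i-\varphi_{i-1})^2\min\{p_{ij},p_{i-1,j}\}\Big).
$$
Since $F_{ij}\le F_{i-1,j}$, condition (b) gives
$$\sum_jF_{ij}\min\{p_{ij},p_{i-1,j}\}\le\gamma\min\{r_i\pi_i,r_{i-1}\pi_{i-1}\}.$$
Together with (2), this yields $S_2\le6T\gamma(2L+J)$.

In the same way, (c) gives $(\bar\varphi_{0j}-\bar\varphi_{0k})^2\le4(v_{0j}+v_{0k})$. Hence
$$S_3=\tfrac12\sum_{j,k}F_{0j}F_{0k}(\bar\varphi_{0j}-\bar\varphi_{0k})^2\le4\gamma L.$$
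Add the three bounds and use $L+J/2\le4\tau\mathcal E(\varphi)+s(\operatorname{osc}\varphi)^2$. ∎

When $s=0$, the inequality extends to $L^2(\Pi)$ by truncation.

We will use one standard consequence. Suppose a lazy reversible kernel $\mathcal K$ satisfies $\operatorname{Var}\varphi\le R\,\mathcal E(\varphi)+s'(\operatorname{osc}\varphi)^2$ with $R\ge1$. Its spectrum lies in $[0,1]$, so $\operatorname{Var}(\mathcal K\varphi)\le\operatorname{Var}\varphi-\mathcal E(\varphi)$. Also, $\mathcal K$ does not increase oscillation. Iterating from the density of an $M$-warm start shows that the $\chi^2$-divergence at time $n$ obeys
$$
\chi_n^2\le Me^{-n/R}+s'M^2. \tag{3}
$$

## 3. Proof of Theorem 2

### Condition (a)

Let $\varrho_j=g_j/G$, $q_{\beta j}=\varrho_j\pi_\beta$, $m_{\beta j}=\int q_{\beta j}$ and $a_{\beta j}=w_j^\beta/z_\beta$. Then
$$
q_{\beta j}\le\varrho_j^\beta\pi_\beta=a_{\beta j}p_{\beta j}\le\pi_\beta. \tag{4}
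$$
So (a) holds with $\alpha=K$. Concavity of $t\mapsto t^\beta$ gives
$$
\sum_jw_jp_{\beta j}\le z_\beta\pi_\beta. \tag{5}
$$
Integrating (4) and (5), we obtain
$$
m_{\beta j}\le a_{\beta j}\le1,\qquad1\le z_\beta\le\sum_jw_j^\beta\le K^{1-\beta}. \tag{6}
$$

### Condition (b) for explicit weights

Here $r_l=z_l/S$ for $l<T$ and $r_T=KT/S$, where $S=KT+\sum_{l<T}z_l\le2KT$. In particular,
$$
r_T\ge\tfrac12,\qquad r_0\ge1/(2KT). \tag{7}
$$
For $i\le l<T$, (6) gives $z_lm_{lj}\le w_j^{\beta_l}\le w_j^{\beta_i}$. Also $m_{Tj}=w_j$. Therefore $SF_{ij}\le Tw_j^{\beta_i}+KTw_j$. By (4) and (5),
$$S\sum_jF_{ij}p_{ij}\le2KTz_i\pi_i\le2KT\,Sr_i\pi_i .$$
So (b) holds with $\gamma=2KT$.

### Condition (b) for flat weights

By (4), $p_{\beta'j}\le z_{\beta'}w_j^{-\beta'}\pi_{\beta'}$. Hence (b) holds with $\gamma=\Gamma(T+1)$ once we show
$$
z_{\beta'}\sum_jm_{\beta j}w_j^{-\beta'}\le\Gamma\qquad(0<\beta'\le\beta\le1). \tag{8}
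$$
By (6), the left side is at most $K^2$. It is also at most $K^{1-\beta'}w_{\min}^{-\beta'}\le1/w_{\min}$. This proves (8) for general $f$. The Gaussian case needs an entropy inequality.

**Lemma 6.** In the Gaussian case, $\beta\mapsto(z_\beta/K)^{1/\beta}$ is nondecreasing on $(0,1]$.

*Proof.* Expanding the squares gives
$$
G=G(0)e^{-f+H},\qquad H(x)=\log\sum_j\varrho_j(0)e^{\langle A\mu_j,x\rangle}. \tag{9}
$$
The function $H$ is convex. Up to an affine function, $-\log q_{\beta j}$ equals $\beta f+(1-\beta)H$, whose Hessian is at least $\beta A$. By the Brascamp–Lieb inequality [3], the probability density $q_{\beta j}/m_{\beta j}$ has covariance at most $\Sigma/\beta$. Its differential entropy is therefore at most $e_\beta$, the entropy of $N(0,\Sigma/\beta)$.

Since $\pi_\beta$ is a mixture of these $K$ densities, $\operatorname{Ent}(\pi_\beta)\le e_\beta+\log K$. Now $\operatorname{Ent}(\pi_\beta)=\log Z_\beta-\beta\,\partial_\beta\log Z_\beta$, and $e_\beta$ is given by the same formula with $N_\beta$. Hence
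$$
\frac{d}{d\beta}\,\frac{\log(z_\beta/K)}{\beta}=\frac{\log K+e_\beta-\operatorname{Ent}(\pi_\beta)}{\beta^2}\ge0. \qquad∎
$$

Put $\theta=\beta'/\beta$. Lemma 6 gives $z_{\beta'}\le K(z_\beta/K)^\theta$. Jensen's inequality and (6) give
$$\sum_jm_{\beta j}w_j^{-\beta'}\le\Big(\sum_jm_{\beta j}w_j^{-\beta}\Big)^\theta\le(K/z_\beta)^\theta.$$
Multiplying the two bounds proves (8) with $\Gamma=K$.

For either weight choice, changing the $r_i$ by bounded factors changes $\gamma$ by a bounded factor.

### Condition (c)

The function $(\beta,y)\mapsto\beta f(y/\beta)$ is jointly convex. By Prékopa's theorem, $\beta^dN_\beta=\int e^{-\beta f(y/\beta)}dy$ is log-concave in $\beta$; this observation is used in [8]. For adjacent ladder values $\beta,\beta'$ it gives
$$
\int\sqrt{p_{\beta j}p_{\beta'j}}=\frac{N_{(\beta+\beta')/2}}{\sqrt{N_\beta N_{\beta'}}}\ge\Big(\frac{2\sqrt{\beta\beta'}}{\beta+\beta'}\Big)^d=\cosh\Big(\frac1{2\sqrt d}\Big)^{-d}\ge e^{-1/8}.
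$$
So the TV distance between $p_{\beta j}$ and $p_{\beta'j}$ is at most $\sqrt{1-e^{-1/4}}\le\frac12$.

At the hottest level $\beta_0\le(2D)^{-2}$. Smoothness and $\int e^{-\beta_0f}\nabla f=0$ give $\mathrm{KL}(p_{0j}\|p_{0k})\le\beta_0|\mu_j-\mu_k|^2/2\le\frac12$. Pinsker's inequality completes (c).

### Condition (d)

If $\sum_jc_jp_{ij}\le\pi_i$, then for any proposal density $Q$,
$$
\sum_jc_j\min\{p_{ij}(x)Q(x,y),\,p_{ij}(y)Q(y,x)\}\le\min\{\pi_i(x)Q(x,y),\,\pi_i(y)Q(y,x)\}. \tag{10}
$$
We use [1, Theorem 1]: for a $C^2$, $m$-strongly convex, $L$-smooth potential on $\mathbb R^d$, RWM with increments $N(0,(Ld)^{-1}I)$ has spectral gap at least $cm/(Ld)$. Apply this to each $p_{ij}$ and sum using (10). This gives (d) with $\tau=C\kappa d$ and $s=0$.

Theorem 5 now gives $t_{\rm rel}\le C\Gamma T^2\kappa d$, which proves Theorem 2. ∎

**Corollary 7 (no warm start or partition functions).** In the Gaussian case, RWM tempering with explicit weights has a run of $O(K\kappa d^2\Lambda\log^2D)$ evaluations that ends at level $T$ with probability at least $c$. Conditionally on this event, the final point is within TV distance $\varepsilon$ of $\pi$.

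*Proof.* Start from $N(0,(2\beta_0)^{-1}I)$. We have $G(x)^{\beta_0}\ge e^{-\beta_0|x|^2-1/4}$ and $Z_{\beta_0}\le KN_{\beta_0}$. Together with $f(x)\ge|x|^2/(2\kappa)$, these show that the start is $2K(2\kappa)^{d/2}$-warm for $\pi_0$.

Apply Theorem 5 to level $0$ alone, with $\alpha=\gamma=K$. The lazy local chain there has relaxation time $O(K\kappa d)$. By (3), it comes within $c\varepsilon$ of $\pi_0$ in $O(K\kappa d^2\Lambda)$ steps.

By (7), the law $\delta_0\otimes\pi_0$ is $2KT$-warm for $\Pi$. A further $O(t_{\rm rel}\Lambda)$ tempering steps therefore bring the chain within $2c\varepsilon$ of $\Pi$. Since $r_T\ge\frac12$, conditioning on level $T$ multiplies the error by at most a constant. ∎

The same proof works if $\sum_jw_j\in[\frac12,2]$, since this changes the $r_i$ only by bounded factors.

## 4. Proof of Theorem 3

**The target.** Put $b=D^{1/6}\ge(K\kappa d^2)^2$. Write $x=(x',x'')\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, where $d_1=\lceil d/2\rceil$ and $d_2=\lfloor d/2\rfloor\ge3$. Take
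$$
\Sigma=\operatorname{diag}(I_{d_1},\kappa I_{d_2}),\qquad\mu_j=jb^5e_1,\qquad w_1=w_2,\qquad w_j=e^{-b^2}w_1\quad(j\ge3).
$$
Fix $\beta$ and abbreviate $a_j=a_{\beta j}$ and $p_j=p_{\beta j}$. By (4), $a_jp_j\le\pi_\beta\le\sum_ka_kp_k$.

The slabs $I_j=\{|x_1-jb^5|<b^5/2\}$ are disjoint. For $\beta\ge b^{-5}$, Chebyshev's inequality gives $p_j(I_j)\ge1-4b^{-5}$, and hence $1\le\sum_ja_j\le2$. Since $a_j=e^{-\beta b^2}a_1$ for $j\ge3$,
$$
a_1\le2e/K\quad\text{if }b^{-5}\le\beta\le b^{-2},\qquad a_1=a_2\ge1/3\quad\text{if }\beta\ge b^{-1}. \tag{11}
$$

**The test function.** Let $\psi(v)=1$ for $|v|^2\le\kappa db^3$ and $\psi(v)=0$ for $|v|^2\ge\kappa db^4$. In between, let $\psi$ be affine in $\log|v|$. Then $|\nabla\psi(v)|\le2/(|v|\log b)$. Put
$$\varphi(x)=\mathbf 1_{I_1}(x)\,\psi(x'').$$
This function does not depend on the level, so temperature moves contribute nothing to $\mathcal E(\varphi)$.

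For $\beta\ge1/b$, Markov's inequality gives $p_1(\psi\ne1)\le b^{-2}$. So $p_1(\varphi=1)\ge\frac12$ and $p_2(\varphi=0)\ge\frac12$. By (11), both events have $\pi_\beta$-probability at least $\frac16$. Therefore
$$
\operatorname{Var}_\Pi\varphi\ge\rho/36. \tag{12}
$$

**The Dirichlet form.** Let $n_\eta$ be the density of $N(0,\eta I)$. We claim that for all $\beta\in(0,1]$ and $\eta>0$,
$$
\iint(\varphi(x)-\varphi(y))^2\min\{\pi_\beta(x),\pi_\beta(y)\}\,n_\eta(y-x)\,dx\,dy\le\frac Cb+\frac C{K\kappa d^2\log^2b}. \tag{13}
$$
We use the identity $\mathbb E|\xi|^{-2}=1/(d_2-2)$ for $\xi\sim N(0,I_{d_2})$.

Suppose first that $\beta\le b^{-5}$. Under $\pi_\beta$, the block $x''$ has law exactly $N(0,(\kappa/\beta)I)$. The left side of (13) is thus at most
$$4\pi_\beta(|x''|^2\le\kappa db^4)\le\frac{4db^4\beta}{d_2-2}\le\frac Cb.$$

Now let $\beta>b^{-5}$. We have
$$\min\{\pi_\beta(x),\pi_\beta(y)\}\le\sum_{j,k}\sqrt{a_ja_k}\sqrt{p_j(x)p_k(y)}.$$
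Let $\nu_{jk}$ be the measure with density $\sqrt{p_j(x)p_k(y)}\,n_\eta(y-x)$. It is a product measure in the variables $(x+y)/2$ and $u=y-x$. The midpoint has law $N((\mu_j+\mu_k)/2,\Sigma/\beta)$, and $u$ has the unnormalized density
$$
n_\eta(u)\exp\big(-\tfrac\beta8(u-\Delta)^\top A(u-\Delta)\big),\qquad\Delta=\mu_k-\mu_j .
$$
Put $t=\sqrt{1+\beta\eta/4}$.

*Terms with $j\ne k$.* Integrating the first coordinate shows that $\nu_{jk}$ has mass at most
$$t^{-1}e^{-\beta|\Delta|^2/(8t^2)}\le\frac2{\sqrt\beta\,|\Delta|}\le2b^{-5/2}.$$
Since $K^2\le b$ and $a_j\le1$, these terms contribute at most $C/b$.

*Terms with $j=k$.* The mass of $\nu_{jj}$ is at most $t^{-d_1}\le\min\{1,8/(\beta\eta d_1)\}$. After normalization, $u$ is a centered Gaussian vector with covariance $(\eta^{-1}I+\beta A/4)^{-1}$. So $x$ and $y$ have the same Gaussian law, with mean $\mu_j$ and covariance between $\Sigma/\beta$ and $2\Sigma/\beta$. Both lie in $I_j$ except with probability $16b^{-5}$. Up to a total error $C/b$, only $j=1$ contributes, and its contribution is at most
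$$
a_1\iint(\psi(x'')-\psi(y''))^2\,d\nu_{11}. \tag{14}
$$

If $\beta\ge b^{-2}$, Markov's inequality gives $\psi(x'')=\psi(y'')=1$ except with probability $2/b$. So (14) is at most $2/b$.

It remains to treat $b^{-5}<\beta<b^{-2}$. Let $\xi,\xi'$ be jointly Gaussian standard vectors with cross-covariance $\lambda I$. Expansion in Hermite polynomials and the bound $1-\lambda^n\le n(1-\lambda)$ give, for Lipschitz $\phi$,
$$\mathbb E(\phi(\xi)-\phi(\xi'))^2\le2(1-\lambda)\,\mathbb E|\nabla\phi(\xi)|^2.$$
Under the normalized $\nu_{11}$, the pair $(x'',y'')$ is a multiple of such a pair. Each coordinate has variance at least $\kappa/\beta$, and each coordinate of $y''-x''$ has variance at most $\eta$. Hence
$$
\mathbb E(\psi(x'')-\psi(y''))^2\le\eta\,\mathbb E|\nabla\psi(x'')|^2\le\frac{4\eta\beta}{\kappa(d_2-2)\log^2b}.
$$
Multiply by the mass bound $8/(\beta\eta d_1)$ and by $a_1\le2e/K$. This proves (13).

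**Conclusion.** Since $K\kappa d^2\le\sqrt b$ and $\log^2b\le C\sqrt b$, (13) gives $\mathcal E(\varphi)\le C/(K\kappa d^2\log^2D)$. With (12), this is the bound on $t_{\rm rel}$.

For the last claim, start from the density $\varphi/\Pi(\varphi)$. It is $(36/\rho)$-warm because $\Pi(\varphi)\ge\operatorname{Var}_\Pi\varphi$. At time $n\le n_*$, the mean of $\varphi$ exceeds $\Pi(\varphi)$ by
$$\frac{\operatorname{Cov}_\Pi(\varphi,\mathcal K^n\varphi)}{\Pi(\varphi)}\ge\operatorname{Var}_\Pi\varphi-n\mathcal E(\varphi)\ge\frac{\rho}{72}.$$
The first inequality uses the spectral theorem and $1-\lambda^n\le n(1-\lambda)$. ∎

## 5. Proof of Theorem 4

Conditions (a)–(c) do not involve the local kernel, so only (d) is new. The difficulty is that the proposal uses the gradient of the whole mixture, whose Lipschitz constant can be of order $D^2$.

**Lemma 8.** Let $\ell\ge\max\{1,\log K\}$ and $h=c/(\sqrt{d\ell}+\sqrt\kappa\,\ell^2)$. Then MALA satisfies (d) with $\tau=C\kappa/h$ and $s=CK\tau e^{-\ell}$.

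*Proof.* Fix a level $\beta$ and use the coordinates $\sqrt\beta\,x$. The components become $p_k\propto e^{-V_k}$, where the $V_k$ are translates of each other and $\kappa^{-1}I\preceq\nabla^2V_k\preceq I$. The proposal becomes
$$Q(x,\cdot)=N(x-h\,b(x),2hI),\qquad b=\sum_k\varrho_k\nabla V_k.$$

Let $\sum_jc_jp_j\le\pi_\beta$, so that $\sum_jc_j\le1$. The indices with $c_j<e^{-\ell}$ contribute at most $Ke^{-\ell}(\operatorname{osc}\psi)^2$ to the left side of (d). Fix $j$ with $c_j\ge e^{-\ell}$. Write $V=V_j$, $V_k(x)=V(x+\Delta_k)$, and $t_k=V_k-V=\log(p_j/p_k)$.

*Step 1: the drift is close to $\nabla V$ with high probability.* By (4) and (6),
$$\varrho_k\le\varrho_k^\beta\le p_k/\pi_\beta\le e^{\ell-t_k}.$$
Thus, at every point,
$$
\sum_k\varrho_kt_k^+\le\ell+\sum_k\varrho_k\log(1/\varrho_k)\le2\ell. \tag{15}
$$
Smoothness gives $\langle v,\nabla V(x)\rangle\le V(x)-V(x-v)+|v|^2/2$. Strong convexity gives $\frac12(V(x)+V(x+\Delta))\ge V(x+\Delta/2)+|\Delta|^2/(8\kappa)$. Exponentiating and integrating these inequalities yields
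$$
\mathbb E_{p_j}e^{\langle v,\nabla V\rangle}\le e^{|v|^2/2},\qquad\mathbb E_{p_j}e^{-t_k/2}\le e^{-|\Delta_k|^2/(8\kappa)}. \tag{16}
$$
By Markov's inequality, outside a set of $p_j$-probability $2Ke^{-\ell}$ we have, for all $k$,
$$-\langle\nabla V,\Delta_k\rangle\le\sqrt{2\ell}\,|\Delta_k|,\qquad|\Delta_k|^2\le4\kappa(t_k+2\ell).$$
Since $V$ is convex and $1$-smooth, at such points
$$\tfrac12|\nabla V_k-\nabla V|^2\le t_k-\langle\nabla V,\Delta_k\rangle\le3\sqrt\kappa\,(t_k^++2\ell).$$
Jensen's inequality and (15) then give
$$
|b-\nabla V|^2\le24\sqrt\kappa\,\ell. \tag{17}
$$

*Step 2: comparison with the diffusion.* Let $dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t$ with $X_0\sim p_j$. Since $h\le\frac12$,
$$\sup_{t\le h}|X_t-X_0|\le2h|\nabla V(X_0)|+2\sqrt2\sup_{t\le h}|B_t|.$$
Averaging the first bound in (16) over $v\sim N(0,I/2)$ gives $\mathbb Ee^{|\nabla V(X_0)|^2/4}\le2^{d/2}$. Also $\mathbb Ee^{|B_h|^2/(4h)}=2^{d/2}$. By the inequalities of Markov and Doob, except with probability $2e^{-\ell}$,
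$$|\nabla V(X_0)|^2\le4(d+\ell),\qquad\sup_{t\le h}|B_t|^2\le4h(d+\ell).$$
Put $u_t=\nabla V(X_t)-b(X_0)$. When these bounds hold and (17) holds at $X_0$,
$$
\mathcal I:=\tfrac12\int_0^h|u_t|^2dt\le C\big(h^2(d+\ell)+h\sqrt\kappa\,\ell\big)\le\frac1{2\ell},
$$
provided the constant in $h$ is small enough.

Consider the process with the same initial law and constant drift $-b(X_0)$. By Girsanov's theorem, its path law has density $e^{\mathcal M-\mathcal I/2}$ with respect to that of $X$, where $\mathcal M=2^{-1/2}\int_0^hu_t\cdot dB_t$. The theorem applies conditionally on $X_0$, because both drifts have at most linear growth.

The quadratic variation of $\mathcal M$ is $\mathcal I$. The exponential martingale inequality gives $\mathbb P(\mathcal M\le-1,\ \mathcal I\le1/(2\ell))\le e^{-\ell}$. So the density is at least $e^{-2}$ except with probability $\delta=(2K+3)e^{-\ell}$.

*Step 3: Dirichlet forms.* Let $\sigma(x,y)$ be the density of $(X_0,X_h)$, and let $\nu(x,y)=p_j(x)Q(x,y)$. Step 2 gives $\sigma(E)\le e^2\nu(E)+\delta$ for every measurable $E$. Equivalently, $\iint(\sigma-e^2\nu)^+\le\delta$. The diffusion is reversible, so $\sigma$ is symmetric. Hence
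$$\iint\big(\sigma(x,y)-e^2\min\{\nu(x,y),\nu(y,x)\}\big)^+\le2\delta.$$
The diffusion has spectral gap at least $1/\kappa$, by [3]. Therefore
$$
(1-e^{-h/\kappa})\operatorname{Var}_{p_j}\psi\le\frac{e^2}2\iint(\psi(x)-\psi(y))^2\min\{\nu(x,y),\nu(y,x)\}+\delta(\operatorname{osc}\psi)^2.
$$
Use $1-e^{-h/\kappa}\ge h/(2\kappa)$, multiply by $c_j$, and sum over $j$ using (10). ∎

By Theorem 5 and Lemma 8, (3) holds with $R=C\Gamma T^2\kappa/h$ and $s'=CKRe^{-\ell}$. We have $R\le(dK\kappa D)^C\ell^2$. So $\ell=C(\Lambda+\log M)$, with a large enough constant, gives $s'M^2\le\varepsilon^2/2$. Taking $n\ge R\log(2M/\varepsilon^2)$ proves Theorem 4. ∎

## 6. Proof of Theorem 1

The algorithm finds a subspace of dimension less than $2K$ that carries the multimodality, and runs tempering only there.

Put $P=C_0dK\kappa D/\varepsilon$, where $C_0$ is a large constant. We show that the total TV error is $O(1/P)$.

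### 6.1 Subroutines

Recall $H$ from (9). It is convex, with $H(0)=0$ and $\nabla^2H\preceq D^2I$. Its gradient lies in the convex hull of the vectors $A\mu_j$, so $H$ is $D$-Lipschitz. Since $U=U(0)+f-H$, for every $t>0$,
$$
\Big|f(x)-\frac{U(tx)-U(0)}{t^2}\Big|\le\frac{D|x|}t,\qquad\Big|Ax-\frac{\nabla U(tx)}t\Big|\le\frac Dt .
$$

Fix any constant $a$ and let $|x|\le P^a$. Each quantity below can be computed to error $P^{-a}$, using queries of norm $P^{O(1)}$ answered to precision $P^{-O(1)}$.

- The value $H(x)$ costs $O(1)$ values of $U$.
- The vectors $Ax$ and $\nabla H(x)=Ax-\nabla U(x)$ cost $O(1)$ gradients.
- A gradient costs $d+1$ values, by finite differences and $\|\nabla^2U\|\le D^2$. So part 1 of the theorem follows from part 2.
- The vectors $\Sigma x$ and $\Sigma^{1/2}x$ cost $O(\sqrt\kappa\,\Lambda)$ products with $A$.

For the last item, expand $t^{-1}$ and $t^{-1/2}$ in Chebyshev polynomials on $[1/(2\kappa),1]$. Both functions are analytic and bounded by $4\kappa$ inside the ellipse that has these endpoints as foci and passes through $1/(4\kappa)$. Their $n$th coefficients are therefore at most $8\kappa(1+c/\sqrt\kappa)^{-n}$ in absolute value [10, Theorem 8.1].

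Evaluate the truncated series by the three-term recurrence. An error in one step is propagated by a Chebyshev polynomial of the second kind. It grows by a factor of at most $n+1$ over $n$ steps, so inverse-polynomial precision suffices.

### 6.2 Finding the subspace

Put $\delta=P^{-4}$ and $R=P^7$, and start with $W=\{0\}$. Repeat the following round, where $Q$ is the orthogonal projection onto $W^\perp$.

1. Draw $n=\lceil\log_2(2KP)\rceil$ independent vectors $\xi\sim N(0,I_d)$. If some $|\xi|>P$, abort and output $0$.
2. For each $v=\pm Q\xi$, estimate $H(Rv)/R$ to within $\delta$. If all estimates are at most $3\delta$, stop.
3. Otherwise take a $v$ whose estimate exceeds $3\delta$. Compute $u$ with $|u-\nabla H(Rv)|\le P^{-12}$, and replace $W$ by $W+\mathbb Ru$.

**Lemma 9.** Fewer than $2K$ vectors are added, and each increases $\dim W$. Except with probability $O(1/P)$, the procedure stops without aborting, and
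$$
|H(x)-H(x-Qx)|\le1/P\qquad\text{for all }|x|\le P^2. \tag{18}
$$

*Proof.* In step 3, convexity gives $\langle\nabla H(Rv),v\rangle\ge H(Rv)/R\ge2\delta$. So $\langle u,v\rangle\ge\delta$. Since $v\in W^\perp$ and $|v|\le P$, we get $|Qu|\ge P^{-5}$.

Suppose $2K$ vectors were added, and form the matrix with these columns. By Gram–Schmidt, the product of its singular values is at least $P^{-10K}$. The matrix has norm at most $2D\sqrt{2K}$. It is also within $P^{-12}\sqrt{2K}$ of a matrix of rank at most $K$, because all gradients of $H$ lie in the span of the $A\mu_j$. So the same product is at most $(4KDP^{-12})^K<P^{-10K}$, a contradiction.

There are thus at most $2K$ rounds. By Gaussian tail bounds, the probability of aborting is $O(1/P)$.

In a given round, consider the closed symmetric convex set
$$\mathcal C=\{v\in W^\perp:\ H(Rv)\le4\delta R\text{ and }H(-Rv)\le4\delta R\}.$$
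The round stops only if all $n$ vectors $Q\xi$ lie in $\mathcal C$. Suppose $\mathcal C$ does not contain the ball of radius $\frac12$ in $W^\perp$. By separation, it then lies in a symmetric slab of half-width $\frac12$, which has Gaussian measure less than $\frac12$. So, except with probability $2K2^{-n}\le1/P$, the final subspace satisfies $H\le4\delta R$ on the ball of radius $R/2$ in $W^\perp$.

Now let $|y|\le P^2$, let $v\in W^\perp$ with $|v|\le P^2$, and put $t=2P^2/R$. Convexity and the Lipschitz bound give
$$
H(y+v)\le(1-t)H(y)+tH(y+v/t)\le H(y)+2tDP^2+4t\delta R\le H(y)+1/P .
$$
Apply this with $(y,v)=(x,-Qx)$ and with $(y,v)=(x-Qx,Qx)$. ∎

This stage uses $O(k\Lambda)$ values and $O(k)$ gradients.

### 6.3 Sampling

Assume (18), and define
$$
G'(x)=G(0)e^{-f(x)+H(x-Qx)}=\sum_jw_j'e^{-f(x-\mu_j')},
$$
where $\mu_j'=\Sigma(I-Q)A\mu_j$ and $w_j'=g_j(0)e^{f(\mu_j')}$. Let $\pi'\propto G'$.

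Since $|\mu_j'|\le\kappa D$, both $\pi$ and $\pi'$ have second moment at most $\kappa^2D^2+\kappa d\le P^2$. Each therefore gives mass at most $P^{-2}$ to $\{|x|>P^2\}$. By (18),
$$
\mathrm{TV}(\pi,\pi')=O(1/P),\qquad\sum_jw_j'=\frac{\int G'}{\int G}=1+O(1/P).
$$

Let the columns of $B$ be an orthonormal basis of $W$. Put $S=B^\top\Sigma B$, so that $I\preceq S\preceq\kappa I$, and put $y=S^{-1/2}B^\top x$. Under $N(0,\Sigma)$, the vector $y$ is standard Gaussian. The density of $\pi'$ with respect to $N(0,\Sigma)$ depends only on $y$. This has two consequences.

First, under $\pi'$ the density of $y$ is proportional to
$$
G''(y)=G(0)e^{-|y|^2/2+H(BS^{1/2}y)}=\sum_jw_j'\exp\big(-\tfrac12|y-S^{1/2}B^\top A\mu_j|^2\big).
$$
This is a mixture with identity covariance in dimension $\dim W\le2k$. Its means have norm at most $\sqrt\kappa D$, and its total weight lies in $[\frac12,2]$. Once $S$ is computed, each value of $\log G''$ costs $O(1)$ values of $U$. Apply Corollary 7 with accuracy $1/P$, making at most $O(\Lambda)$ independent runs. With $O(Kk^2\Lambda^4)$ values we obtain $Y$ within TV distance $O(1/P)$ of this mixture.

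Second, the conditional law of $x$ given $y$ is the same under $\pi'$ as under $N(0,\Sigma)$. Draw an independent $Z=\Sigma^{1/2}\xi$ with $\xi\sim N(0,I)$, and set
$$
X=Z+\Sigma BS^{-1}(S^{1/2}Y-B^\top Z).
$$
By the Gaussian conditioning formula, the law of $X$ is within $O(1/P)$ of $\pi'$. If $W=\{0\}$, simply take $X=Z$. Computing $\Sigma B$ and $Z$ costs $O(k\sqrt\kappa\,\Lambda)$ gradients.

The algorithm outputs $X+P^{-2}\zeta$, with an independent $\zeta\sim N(0,I)$. Because $\Sigma\succeq I$, translating $\pi'$ by $v$ changes it by at most $|v|/2$ in TV. The added noise therefore costs $O(1/P)$.

### 6.4 Numerical error

Section 6.2 already allows for inexact answers. Condition on its output $B$, and run the exact and approximate versions of Section 6.3 with the same random numbers.

The tempering runs make $P^{O(1)}$ steps, with initial and proposal variances at most $P^{O(1)}$. So, except with probability $1/P$, all vectors that occur have norm $P^{O(1)}$.

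The function $H$ is $D$-Lipschitz. The maps $S\mapsto S^{1/2}$ and $S\mapsto S^{-1}$ are Lipschitz on symmetric matrices $S\succeq I/2$, and we symmetrize the computed $S$. By Section 6.1, every log acceptance ratio can thus be computed to error $P^{-a}$, for any fixed $a$. For large enough $a$, all accept/reject decisions agree except with probability $1/P$. On that event, the two versions of $X$ differ by at most $P^{-3}$.

After the noise $P^{-2}\zeta$ is added, this difference costs $O(1/P)$ in TV. The total error is $O(1/P)$, which is at most $\varepsilon$ when $C_0$ is large. This proves the upper bounds.

### 6.5 The query lower bound

Let $U(x)=|x-\mu|^2/2$, with $\mu$ uniform on the sphere of radius $D$. A query at $x$ reveals exactly $\langle x,\mu\rangle$. We may therefore assume that the algorithm asks for the inner products of $\mu$ with $n\le d/4$ adaptively chosen orthonormal vectors.

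Write $\mu=\mu_\parallel+\mu_\perp$ relative to their span. By rotation invariance, $\mathbb E|\mu_\parallel|^2=nD^2/d\le D^2/4$. Given the answers and the algorithm's random numbers, $\mu_\perp$ is uniform on a sphere in the orthogonal complement.

Markov's inequality gives $|\mu_\perp|\ge D/2$ with probability at least $\frac23$. By the symmetry $\mu_\perp\mapsto-\mu_\perp$, the output $X$ satisfies $|X-\mu|\ge|\mu_\perp|$ with conditional probability at least $\frac12$. So for some $\mu$ we have $\mathbb P(|X-\mu|\ge D/2)\ge\frac13$.

Under the target $N(\mu,I)$, this event has probability at most $4d/D^2\le\frac19$. The TV error is therefore at least $\frac29>\frac15$. ∎
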